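\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{Sharper higher dimensional Moore bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{\Gamma}
\newcommand{\g}{\operatorname{gr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{abstract}
We improve Goff's bound on the number of edges of a simplicial complex of given dimension and one-girth, and we prove his conjectured extension of that bound to higher face numbers. For the number of edges between two sets of vertices we find a constant that is optimal, as the dimension grows, for girths $8$ and $12$.
\end{abstract}


\maketitle

\section{Introduction}
How many edges can a graph on $n$ vertices have if it has no short cycle? The Moore bound, in the form due to Alon, Hoory and Linial \cite{AHL}, allows at most $\frac12 n^{1+1/r}+O(n)$ edges when the girth exceeds $2r$, and at most $(n/2)^{1+1/r}+O(n)$ when it exceeds $2r+1$. The second bound is asymptotically attained for $r=2,3,5$.

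Goff \cite{Goff} extended the question to simplicial complexes. Let $f_i(\K)$ be the number of $i$-dimensional faces of a complex $\K$. The \emph{one-girth} $\g_1(\K)$ is the least size of a vertex set on which the link of some face, possibly the empty face, induces a subcomplex with nonzero first homology over a fixed field.

\begin{theorem}[{\cite[Theorem 2.1]{Goff}}]\label{Goff}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $\K$ have $n$ vertices and dimension $d-1$, and let $r\ge2$ satisfy $r/\log(n/d)<\delta$. Then
\begin{align*}
f_1(\K)&\le(2^{-1}+\epsilon)(d-1)^{1-1/r}n^{1+1/r}&&\text{if }\g_1(\K)>2r,\\
f_1(\K)&\le(2^{-1-1/r}+\epsilon)(d-1)^{1-1/r}n^{1+1/r}&&\text{if }\g_1(\K)>2r+1.
\end{align*}
\end{theorem}

The girth hypothesis can be phrased in terms of graphs. A \emph{hole} is an induced cycle of length at least four. A \emph{$(d,g)$-graph} is a graph with clique number at most $d$ and no hole of length at most $g$. For $g\ge4$, the complexes of dimension at most $d-1$ with $\g_1>g$ are exactly the clique complexes of $(d,g)$-graphs. This follows from \cite[Lemma 2.2]{Goff}, because the clique complex of a graph without holes has no first homology.

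Later work on such graphs includes induced Tur\'an numbers \cite{LTTZ,EGM} and bounds of the Bondy--Simonovits order for a single forbidden induced even cycle \cite{HMST,DGLLS}. Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ} found the exact asymptotics for graphs with no pentagon and no hole of length four, and Fl{\o}ystad and Holmsen \cite{FH} studied the dense range. We know of no improvement of the constants in Theorem \ref{Goff}, apart from Goff's own remark on the case $d=r=3$.

Our results are the following. In Section \ref{Edges} we replace $(d-1)^{r-1}$ in Theorem \ref{Goff} by a number $W_r(d)$. It is smaller for all $d,r\ge3$, and is roughly $(2d/\pi)^{r-1}$. In Section \ref{Faces} we prove Goff's Conjecture 3.3 on the numbers $f_i$, for each fixed $r$ and $i$ and with the same improvement. Section \ref{TwoSets} contains our main result. Let $e(A,B)$ be the number of pairs $(x,y)\in A\times B$ such that $xy$ is an edge. For fixed $d$ and $r\ge3$, if $\g_1(\K)>2r+1$, then
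\[
e(A,B)\le c_r\,d^{1-1/r}(|A||B|)^{(1+1/r)/2}+o(n^{1+1/r}),\qquad
c_r=\max_{1/2\le t\le1}\frac{2t-t^2-1/2}{t^{1+1/r}}.
\]
The constants $c_r$ decrease to $2-\sqrt2$. In Section \ref{Existence} we show that $c_r$ cannot be lowered for $r=3$ and $r=5$, or for any other $r\ge3$ for which bipartite graphs asymptotically attain the Moore bound.

For $\g_1(\K)>2r+1$ and large $d$, the resulting coefficients of $2^{-1-1/r}d^{1-1/r}n^{1+1/r}$ in $f_1(\K)$ are as follows.
\begin{center}
\begin{tabular}{lccc}
&$r=3$&$r=5$&$r\to\infty$\\ \hline
Theorem \ref{Goff}&$1$&$1$&$1$\\
Theorem \ref{EdgeThm}&$0.794$&$0.731$&$2/\pi\approx0.637$\\
Theorem \ref{Main}&$0.847$&$0.727$&$2-\sqrt2\approx0.586$\\
Lower bound (Theorem \ref{Lower})&$0.673$&$0.633$&$2-\sqrt2$ (conditional)
\end{tabular}
\end{center}
We do not determine the optimal constant for $f_1$ itself. Our upper bound exceeds the conjectured value by a factor of at most $2^{1/r}$. For $r=2$ we do not improve the constant for $f_1$.

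Throughout, $\rho=1/r$ and $d\ge2$. We write $x\sim y$ for adjacent vertices, and $x\simeq y$ if $x\sim y$ or $x=y$.

\section{One-girth and the number of edges}\label{Edges}
Let $W_r(d)$ be the number of sequences $(i_1,\dots,i_{r-1})$ in $\{1,\dots,d-1\}$ with $i_k+i_{k+1}\le d$ for all $k$. Thus $W_2(d)=d-1$, $W_3(d)=\binom d2$, and
\[
\lfloor d/2\rfloor^{r-1}\le W_r(d)\le(d-1)^{r-1}.
\]
The upper inequality is strict when $d,r\ge3$. As $d\to\infty$, the ratio $W_r(d)/d^{r-1}$ tends to $E_{r-1}/(r-1)!$, where $E_k$ is the number of alternating permutations of $k$ letters \cite{Stanley}. For large $r$ this limit is asymptotic to $\frac4\pi(2/\pi)^{r-1}$.

\begin{theorem}\label{EdgeThm}
For all $r\ge2$ and $\epsilon>0$ there is $M$ such that every complex $\K$ of dimension at most $d-1$ with $n\ge Md$ vertices satisfies
\begin{align*}
f_1(\K)&\le(2^{-1}+\epsilon)W_r(d)^{1/r}n^{1+1/r}&&\text{if }\g_1(\K)>2r,\\
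f_1(\K)&\le(2^{-1-1/r}+\epsilon)W_r(d)^{1/r}n^{1+1/r}&&\text{if }\g_1(\K)>2r+1.
\end{align*}
\end{theorem}

As in \cite{Goff}, a walk $x_0,\dots,x_k$ \emph{returns} at $x_j$ if $x_{j-1}\simeq x_{j+1}$, and it is \emph{non-returning} if this happens for no $0<j<k$. The first lemma is a form of \cite[Lemma 2.3]{Goff}.

\begin{lemma}\label{Walk}
Let $x_0,\dots,x_k$ be a non-returning walk in a $(d,g)$-graph, where $g\ge4$. If $2\le k\le g-1$, then $x_0\not\simeq x_k$. If $2\le k\le g$, then $x_0\ne x_k$.
\end{lemma}
\begin{proof}
Take a shortest counterexample to the first claim. It has $k\ge3$, and $x_0\ne x_k$, since otherwise $x_0\sim x_{k-1}$. By minimality its vertices form a hole of length $k+1\le g$, a contradiction. If $k=g$ and $x_0=x_k$, then $x_0\sim x_{k-1}$ contradicts the first claim.
\end{proof}

The next lemma sharpens \cite[Lemma 2.6]{Goff}. The case $d=r=3$ was observed there.

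\begin{lemma}\label{Count}
In a $(d,2r)$-graph, at most $W_r(d)$ non-returning walks of length $r$ go from a given vertex $u$ to a given vertex $v$.
\end{lemma}
\begin{proof}
For $1\le j\le r$, let $C_j(z)$ be the set of $y$ such that some non-returning walk of length $j$ from $u$ ends with $y,z$. This set is a clique. Otherwise two such walks would combine into a non-returning walk of length $2j$ from $u$ to $u$, contrary to Lemma \ref{Walk}. In particular $|C_j(z)|\le d-1$.

Fix $j\ge2$ and $z$. For $y\in C_j(z)$ put $P_j(y,z)=\{w\in C_{j-1}(y):w\not\simeq z\}$. For $y,y'\in C_j(z)$, write $y\to y'$ if some $w\in P_j(y,z)$ satisfies $w\not\simeq y'$. This relation is irreflexive, and we claim that it is transitive.

Let $w$ witness $y\to y'$ and let $w'$ witness $y'\to y''$. Suppose that $w\simeq y''$. Choose walks $Q,Q'$ of length $j-2$ from $u$ to $w,w'$ such that $Q,y$ and $Q',y'$ are non-returning. Then $Q,y,y'$ is non-returning, so by Lemma \ref{Walk} no vertex of $Q$ is equal or adjacent to $y'$. In particular $y''\notin Q$. Follow $Q$ to its first vertex adjacent to $y''$, continue through $y''$ and $y'$, and follow $Q'$ backwards. This is a non-returning walk from $u$ to $u$ of length between $3$ and $2j-1$, a contradiction. So $w$ witnesses $y\to y''$.

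Order $C_j(z)$ linearly so that all arrows point forward. If $y$ is the $i$-th element of a subset of $C_j(z)$, then the first $i$ elements of that subset together with $P_j(y,z)$ form a clique. Hence $|P_j(y,z)|\le d-i$.

Now let $x_0,\dots,x_r$ be non-returning, with $x_0=u$ and $x_r=v$. Let $i_{r-1}$ be the position of $x_{r-1}$ in $C_r(v)$. For $1\le k\le r-2$, let $i_k$ be the position of $x_k$ in the subset $P_{k+2}(x_{k+1},x_{k+2})$ of $C_{k+1}(x_{k+1})$. These numbers determine the walk, and they satisfy $i_k\le d-i_{k+1}$.
\end{proof}

Lemma \ref{Count} can replace Lemma 2.6 in Goff's proof, which gives Theorem \ref{EdgeThm} under his hypothesis on $r/\log(n/d)$. We give a short direct argument for fixed $r$ because it also controls powers of degrees.

Put $D=d^{1-\rho}n^\rho$, so that $(W_r(d)n)^\rho=\Theta_r(D)$. Theorem \ref{Goff}, together with the trivial bound when $n/d$ is bounded, shows that
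\begin{equation}\label{Crude}
\text{every $(d,2r)$-graph on $n$ vertices has $O_r(nD)$ edges.}
\end{equation}
The following estimate is essentially contained in \cite[Lemma 3.2]{Goff}.

\begin{lemma}\label{Tail}
A $(d,2r)$-graph on $n$ vertices has $O_r(n(D/k)^{r/(r-1)})$ vertices of degree at least $k$. Consequently, for $1\le p<r/(r-1)$,
\[
\sum_{\deg v>KD}(\deg v)^p=O_{r,p}\big(K^{p-r/(r-1)}nD^p\big).
\]
\end{lemma}
\begin{proof}
Let $X$ be the set of these vertices, and suppose that $m=|X|\ge1$. Split the vertex set into at most $2n/m$ parts of size at most $m$. Applying (\ref{Crude}) to the union of $X$ with each part gives $mk=O_r(nd^{1-\rho}m^\rho)$, which is the first claim. The second follows by summing over dyadic ranges of degrees.
\end{proof}

\begin{lemma}\label{Moments}
Fix $r\ge2$ and $1\le p<r/(r-1)$. As $n/d\to\infty$, every $(d,2r)$-graph $G$ on $n$ vertices satisfies
\[
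\sum_v(\deg v)^p\le(1+o(1))\,n\,(W_r(d)n)^{p/r}.
\]
\end{lemma}
\begin{proof}
Fix a large $K$ and put $\Delta=KD$. Delete all edges at vertices of degree greater than $\Delta$. The result $G'$ is again a $(d,2r)$-graph. The deleted edges lower the sum over the other vertices by at most $p\Delta^{p-1}$ each. So by Lemma \ref{Tail}, applied with exponents $1$ and $p$, the whole sum drops by $O(K^{p-r/(r-1)}nD^p)$.

Let $N$ be the adjacency matrix of $G'$. Let $T$ be the symmetric matrix whose $(x,z)$ entry counts the walks $x,y,z$ in $G'$ with $x\simeq z$. The sum of row $x$ is $\deg x$ plus twice the number of edges in the neighborhood of $x$. By (\ref{Crude}) with $r=2$, and because $D/d\to\infty$,
\begin{equation}\label{TNorm}
\|T\|=O(d^{1/2}\Delta^{3/2})=o(D^2).
\end{equation}
By Lemma \ref{Count}, each entry of $N^r$ is at most $W_r(d)$ plus the corresponding entry of $\sum_{j=1}^{r-1}N^{j-1}TN^{r-j-1}$. Evaluating at a nonnegative unit eigenvector for the largest eigenvalue $\lambda$ of $N$ gives
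\[
\lambda^r\le W_r(d)n+r\|T\|\Delta^{r-2}=(1+o(1))W_r(d)n.
\]
In $G'$ we have $\sum_v(\deg v)^2\le n\lambda^2$. Since $p\le2$, also $\sum_v(\deg v)^p\le n\lambda^p$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EdgeThm}]
The first bound is Lemma \ref{Moments} with $p=1$. For the second, pass to $G'$ as above, and let $a$ be its average degree. By the Blakley--Roy inequality \cite{BR}, $G'$ has at least $na^{r+1}$ walks of length $r+1$. By (\ref{TNorm}), only $o(nD^{r+1})$ of them return somewhere.

Fix an edge $xx'$ and a vertex $y$. Among the non-returning walks of length $r+1$ ending at $y$, there cannot be one that starts with $x,x'$ and another that starts with $x',x$. Together they would give a non-returning walk of length $2r+1$ from $y$ to $y$. So by Lemma \ref{Count}, at most $W_r(d)$ such walks start with this edge. Hence
\[
na^{r+1}\le\tfrac12na\cdot n\,W_r(d)+o(nD^{r+1}),
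\]
and $a\le(W_r(d)n/2)^\rho+o(D)$. Let $K\to\infty$ to finish.
\end{proof}

\section{One-girth and higher face numbers}\label{Faces}
Put $s_j=\rho+\rho^2+\dots+\rho^j$.

\begin{theorem}\label{FaceThm}
For all $r\ge2$, $i\ge1$ and $\epsilon>0$ there is $M$ with the following property. If $d>i$ and $\K$ has dimension at most $d-1$, $n\ge Md$ vertices, and $\g_1(\K)>2r$, then
\[
f_i(\K)\le\Big(\frac1{(i+1)!}+\epsilon\Big)\,n^{1+s_i}\prod_{j=1}^iW_r(d-i+j)^{s_j}.
\]
\end{theorem}

We have $W_r(d-i+j)^{s_j}\le(d-i+j-1)^{1-1/r^j}$. Substituting this estimate gives exactly the bound of \cite[Conjecture 3.3]{Goff}, which therefore holds for each fixed $r$ and $i$.

\begin{proof}
We follow the induction over links in \cite[Theorem 3.1]{Goff}, starting from $f_0=n$. Recall that $(i+1)f_i(\K)$ is the sum of $f_{i-1}$ over all vertex links, and that each link is the clique complex of a $(d-1,2r)$-graph.

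Let $M'$ be the constant for $i-1$ and a small error $\epsilon'$. The vertices of degree less than $M'd$ contribute at most $n(M'd)^i$. This is negligible, because the claimed bound has order $nd^i(n/d)^{s_i}$. Every other vertex $v$ contributes at most
\[
\Big(\frac1{i!}+\epsilon'\Big)(\deg v)^{1+s_{i-1}}\prod_{j=1}^{i-1}W_r(d-i+j)^{s_j}.
\]
Apply Lemma \ref{Moments} with $p=1+s_{i-1}<r/(r-1)$, and note that $p/r=s_i$.
\end{proof}

\section{One-girth and the edges between two sets}\label{TwoSets}
Write $x_+=\max\{x,0\}$, and for $0<t\le1$ put
\[
\gamma(t)=t-\frac{(2t-1)_+^2}{2t}.
\]
Then $t\gamma(t)$ is the area of the part of $[0,t]^2$ below the line $x+y=1$. The maximum of $\gamma$ is $\kappa=2-\sqrt2$, attained at $t=1/\sqrt2$. The constant $c_r$ is the maximum of $t^{-\rho}\gamma(t)$, attained at
\[
t_r=\frac{\sqrt{(r^2+1)/2}-1}{r-1}.
\]

\begin{theorem}\label{Main}
Fix $d\ge2$ and $r\ge3$. Let $\K$ have dimension at most $d-1$ and $n\to\infty$ vertices.
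\begin{enumerate}
\item If $\g_1(\K)>2r+1$, then uniformly over all vertex sets $A$ and $B$,
\[
e(A,B)\le c_r\,d^{1-1/r}(|A||B|)^{(1+1/r)/2}+o(n^{1+1/r}).
\]
In particular $f_1(\K)\le(c_r/2+o(1))d^{1-1/r}n^{1+1/r}$.
\item If $\g_1(\K)>2r$, then $f_1(\K)\le(\kappa/2+o(1))\,d\,n^{1+1/r}$.
\end{enumerate}
\end{theorem}

Part (1) is an analogue of Hoory's Moore bound for bipartite graphs \cite{Hoory}. The proof estimates the entropy of a random walk, as Babu and Radhakrishnan \cite{BabuRad} did for graphs. We partition almost all edges into bundles that run between two cliques. Inside each bundle, the walk uses a distribution that spreads its endpoints as widely as possible. The first lemma measures how wide that spread is.

Let $H$ denote entropy, with natural logarithms. For a nonempty finite set $F$ of pairs, define $\nu(F)$ by
\[
2\log\nu(F)=\max\{H(X)+H(Y):(X,Y)\text{ is a random element of }F\}.
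\]
Let $\Lambda_d$ be the set of pairs $(i,j)$ of positive integers with $i+j\le d$.

\begin{lemma}\label{Diagram}
Every nonempty $F\subseteq\Lambda_d$ satisfies
\[
|F|\le c_r\,d^{1-\rho}\nu(F)^{1+\rho}\qquad\text{and}\qquad|F|\le\kappa\,d\,\nu(F).
\]
\end{lemma}
\begin{proof}
Write $\nu=\nu(F)$, and let $\alpha,\beta$ be the marginals of an optimal distribution. Mixing in a point mass at $(i,j)\in F$ changes $H(X)+H(Y)$ at the initial rate $-\log(\alpha_i\beta_j)-2\log\nu$. Hence $\alpha_i\beta_j\ge\nu^{-2}$ on $F$.

Let $F^*=\{(i,j)\in\Lambda_d:\alpha_i\beta_j\ge\nu^{-2}\}$. The rows and columns of $\Lambda_d$ are initial segments, so sorting first $\alpha$ and then $\beta$ into decreasing order does not decrease $|F^*|$. After sorting, $F^*$ is a down-set with $|F^*|\ge|F|$.

Let $\Omega$ be the union of the squares $\frac1d([i-1,i]\times[j-1,j])$ over $(i,j)\in F^*$. It lies in the triangle $x+y\le1$. Take the closed convex hull of the complement of $\Omega$ in the positive quadrant. The bounded edges of this hull form a convex path from a point $(0,y_0)$ to a point $(x_0,0)$, with $x_0,y_0\le1$. Consider one edge, running from $(a,b+q)$ to $(a+p,b)$, and put
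\[
\ell=\sqrt{pq},\qquad\lambda=\sqrt{q/p},\qquad T=\ell+\lambda a+b/\lambda,\qquad s=a+b+p+q.
\]

Let $L$ be the sum of $\ell$ over all edges. Every square whose interior meets the path belongs to $F^*$. Regard $\alpha$ and $\beta$ as step probability densities on $[0,1]$. Then $\alpha(x)\beta(y)\ge(d/\nu)^2$ almost everywhere along the path, so the Cauchy--Schwarz inequality gives
\[
L=\int\sqrt{dx\,|dy|}\le\frac\nu d\int\sqrt{\alpha(x)\,dx\;\beta(y)\,|dy|}\le\frac\nu d.
\]
Earlier edges of the path are steeper than the given edge, and later ones are flatter. They therefore contribute at least $\lambda a$ and $b/\lambda$ to $L$, respectively. Thus $\ell\le T\le L$.

The region under the path is the union of the triangles spanned by the origin and an edge. Such a triangle has area $\ell T/2$. No interior point of $\Omega$ lies above and to the right of a vertex of the path. So the rest of $\Omega$ lies in the upper halves of the rectangles $[a,a+p]\times[b,b+q]$. From each upper half, the line $x+y=1$ cuts off a corner of area $(s-1)_+^2/2$. Hence
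\[
\frac{|F|}{d^2}\le\sum_{\text{edges}}\ell R,\qquad\text{where}\quad R=\frac{T+\ell}2-\frac{(s-1)_+^2}{2\ell}.
\]
It suffices to show that $R\le\max_{t\le T}\gamma(t)$. This maximum is at most $\kappa$ and at most $c_rL^\rho$, and both claims then follow from $L\le\nu/d$.

By symmetry assume that $\lambda\ge1$. The line through the edge meets the $y$-axis at height $\lambda T$, so $\lambda T\le y_0\le1$. Also
\begin{equation}\label{SBound}
s\ge a+b/\lambda^2+p+q=T/\lambda+\lambda\ell.
\end{equation}

Case 1: $T\le1/\sqrt2$. Write $\ell=\xi^2T$ with $0<\xi\le1$. Then (\ref{SBound}) gives $s\ge2T\xi$, so
\[
R\le\frac{T(1+\xi^2)}2-\frac{(2T-1/\xi)_+^2}{2T}.
\]
The right side increases with $\xi$. This is clear where the last term vanishes. Elsewhere the derivative has the sign of $T^2\xi^4-2T\xi+1$, which is at least $2z^4-2z+1>0$ for $z=T\xi$. The value at $\xi=1$ is $\gamma(T)$.

Case 2: $T>1/\sqrt2$. We must show that $R\le\kappa$. For any $\theta\ge0$ we have $(s-1)_+^2/(2\ell)\ge\theta(s-1)-\theta^2\ell/2$. With (\ref{SBound}), this gives
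\[
R\le\theta+T\Big(\frac12-\frac\theta\lambda\Big)+\ell\Big(\frac{1+\theta^2}2-\theta\lambda\Big).
\]
If $\lambda\le2\kappa$, take $\theta=\kappa$. The coefficient of $T$ is then at most zero, so we may replace $T$ by $\ell$. Since $\lambda+1/\lambda\ge2$, we obtain $R\le\kappa+\ell(1+\kappa^2/2-2\kappa)=\kappa$.

If $\lambda>2\kappa$, take $\theta=\lambda-\sqrt{\lambda^2-1}<0.57$, so that $\lambda=(1+\theta^2)/(2\theta)$. The coefficient of $\ell$ vanishes and that of $T$ is positive. Using $T\le1/\lambda$ we obtain
\[
R\le\phi(\theta):=\theta+\frac{\theta-3\theta^3}{(1+\theta^2)^2}.
\]
The derivative of $\phi$ has the sign of $2-9\theta^2+6\theta^4+\theta^6$, so $\phi$ increases on $[0,1/2]$. On $[1/2,0.57]$,
\[
\phi(\theta)\le\frac{41\theta-48\theta^3}{25}\le\frac{41^{3/2}}{450}<0.584<\kappa.\qedhere
\]
\end{proof}

For the rest of the section, $G$ is a $(d,2r)$-graph on $n$ vertices with $r\ge3$, and implied constants depend on $d$ and $r$. By Lemma \ref{Tail}, deleting all edges at vertices of degree greater than $\Delta=n^\rho\log n$ removes $o(n^{1+\rho})$ edges. It creates no holes. So we assume that all degrees are at most $\Delta$.

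Put $\eta=1/(9d)$. An edge is \emph{heavy} if it lies in more than $\Delta^{1-\eta}$ triangles, and \emph{light} otherwise. The neighborhood $G_x$ of a vertex $x$ is a $(d,6)$-graph on at most $\Delta$ vertices. By (\ref{Crude}) and Lemma \ref{Tail}, it has $O(\Delta^{4/3})$ edges and $O((\Delta/k)^{3/2})$ vertices of degree at least $k$. So $x$ lies in at most $h=O(\Delta^{3\eta/2})$ heavy edges, and a dyadic sum gives
\begin{equation}\label{Light}
\sum_{x':\ xx'\text{ light}}(\deg_{G_x}x')^2=O(\Delta^{2-\eta/2}).
\end{equation}

An \emph{arc} is an ordered pair $(x,y)$ with $x\sim y$; its \emph{tail} is $x$ and its \emph{head} is $y$. A \emph{move} turns one arc into another by sliding the tail or the head along a heavy edge. Moves generate an equivalence relation on arcs. A class is a \emph{bundle} if its tails form a clique $S$, its heads form a clique $S'$, and $S\cap S'=\emptyset$. Reversing all arcs of a bundle gives a bundle.

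Since $G$ has no hole of length four, the neighborhoods in $S'$ of the vertices of $S$ are nested, and vice versa. List both cliques by decreasing neighborhoods. If the $i$-th vertex of $S$ is adjacent to the $j$-th vertex of $S'$, then the first $i$ and the first $j$ vertices together form a clique. Thus every bundle is identified with a subset of $\Lambda_d$.

\begin{lemma}\label{Bundles}
All but $O(n\Delta^{1/2})$ arcs lie in bundles.
\end{lemma}
\begin{proof}
Suppose that the class of $(x,y)$ is not a bundle. List its arcs, starting from $(x,y)$, so that each arises from an earlier one by a move. Stop as soon as the tails $S$ and heads $S'$ listed so far fail to be disjoint cliques. At that moment $|S|,|S'|\le d+1$, and each of the two sets is connected by heavy edges. If $S\cap S'\ne\emptyset$, then $y$ is within $2d$ heavy edges of $x$, which allows $O(nh^{2d})$ arcs.

Otherwise, by symmetry, we may assume that $S'$ is a clique and that $S$ contains distinct nonadjacent vertices $x_1,x_2$. Both have neighbors in $S'$. So some $y_1\in S'$ is the second vertex of a non-returning walk of length $2$ or $3$ from $x_1$ to $x_2$. Given $x$, there are $O(h^{2d})$ choices for $x_1$ and $x_2$. There are then $O(1)$ choices for $y_1$ by Lemma \ref{Count}, and $O(h^d)$ choices for $y$. The total is $O(nh^{3d})=O(n\Delta^{1/2})$.
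\end{proof}

A walk \emph{follows} a sequence of bundles if its successive arcs lie in them. A walk $u,x,v$ that follows $(\pi,\pi')$ is \emph{defective} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $u\simeq v$;
\item[(b)] there is a light edge $xx'$ such that $x'\sim u$ and $x'\sim v$;
\item[(c)] there is a light edge $xx'$ such that $x'$ is a head of $\pi$ and $x'\sim v$.
\end{enumerate}
There are $O(n\Delta^{4/3})$ walks of type (a). There are $O(n\Delta^{2-\eta/2})$ of type (b), by (\ref{Light}), and at most $n\Delta\cdot d\cdot\Delta^{1-\eta}$ of type (c).

A pair $(\pi,\pi')$ is \emph{bad} if some defective walk follows it. A sequence of bundles is \emph{good} if no two consecutive terms form a bad pair. Each bundle has at most $d^2$ arcs, so
\begin{equation}\label{Bad}
\text{only $O(n\Delta^{2-\eta/2})$ walks of length two follow bad pairs.}
\end{equation}
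Every walk that follows a good sequence is non-returning.

\begin{lemma}\label{Unique}
Let $x_0,\dots,x_k$ and $y_0,\dots,y_k$ follow good sequences $(\pi_1,\dots,\pi_k)$ and $(\pi_1',\dots,\pi_k')$, where $1\le k\le r$ and $x_k=y_k$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $x_0=y_0$.
\item[(ii)] $G$ is a $(d,2r+1)$-graph, $x_0$ and $y_0$ are heads of one bundle $\pi_0$, and neither $(\pi_0,\pi_1)$ nor $(\pi_0,\pi_1')$ is bad.
\end{enumerate}
Then the two sequences are equal.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $k=1$ and $x_0\ne y_0$. Then (ii) holds, and by (c) the edge $x_0y_0$ is heavy. So the two arcs differ by a move.

Let $k\ge2$. If $x_{k-1}=y_{k-1}$, then $\pi_k=\pi_k'$ and the inductive hypothesis applies. Suppose that $x_{k-1}\ne y_{k-1}$. By Lemma \ref{Walk}, the walk
\[
x_0,\dots,x_k,y_{k-1},\dots,y_0
\]
returns somewhere. This can only be at $x_k$, so $x_{k-1}\sim y_{k-1}$. For the same reason, the walk obtained by omitting $x_k$ returns at $x_{k-1}$ or at $y_{k-1}$. By symmetry assume that $x_{k-2}\simeq y_{k-1}$. These two vertices are distinct, because only the second is adjacent to $x_k$.

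Now $y_{k-1}$ is adjacent to each of $x_{k-2},x_{k-1},x_k$. By (b), the edge $x_{k-1}y_{k-1}$ is heavy. It follows that $\pi_k=\pi_k'$ and that $(x_{k-2},y_{k-1})\in\pi_{k-1}$. Apply the inductive hypothesis to $x_0,\dots,x_{k-2},y_{k-1}$ and $y_0,\dots,y_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In part (2), take $A=B$ to be the whole vertex set. For each bundle $\pi$ put $F_\pi=\pi\cap(A\times B)$, and let $m=\sum_\pi|F_\pi|$. By Lemma \ref{Bundles}, $e(A,B)\le m+o(n^{1+\rho})$. We may assume that $m\ge n^{1+\rho}/\log n=n\Delta/\log^2n$.

Choose a bundle $\Pi$ with probability $|F_\Pi|/m$. Then choose $(X,Y)\in F_\Pi$ from a distribution attaining $\nu(F_\Pi)$. Every arc has probability at most $d^2/m$, and
\[
H(\Pi)=\log m-\E\log|F_\Pi|,\qquad
\Sigma:=H(X\mid\Pi)+H(Y\mid\Pi)=2\,\E\log\nu(F_\Pi).
\]
Consider two Markov chains $X_{-1},X_0,\dots,X_r$. In each, the arcs $(X_{j-1},X_j)$ are distributed alternately as $(X,Y)$ and as $(Y,X)$. One chain begins with $(X,Y)$ and the other with $(Y,X)$. Let $\Pi_j$ be the bundle containing $(X_{j-1},X_j)$.

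We first show that $(\Pi_0,\dots,\Pi_r)$ is almost always good. Fix $0\le j<r$. The vertices $x$ with $\Pr[X_j=x]<\Delta^{-\eta/4}/n$ have total probability at most $\Delta^{-\eta/4}$. For any other $x$, the probability that $(X_{j-1},X_j,X_{j+1})$ equals a given walk $u,x,v$ is at most $(d^2/m)^2n\Delta^{\eta/4}$. By (\ref{Bad}), the sequence therefore fails to be good with probability
\[
\varepsilon=O(\Delta^{-\eta/4}\log^4n)=n^{-\Omega(1)}.
\]

Put $Z=\Pi_0$ in part (1) and $Z=X_0$ in part (2), and define
\[
\Phi_j=H(X_j,\Pi_1,\dots,\Pi_j\mid Z).
\]
By Lemma \ref{Unique}, outside an event of probability $\varepsilon$ the pair $(Z,X_r)$ determines $\Pi_1,\dots,\Pi_r$. There are at most $n^{2r}$ sequences of bundles, so Fano's inequality gives
\begin{equation}\label{Upper}
\Phi_r\le H(X_r)+O\big(\varepsilon\log(n/\varepsilon)\big)=H(X_r)+o(1).
\end{equation}

For a lower bound, consider $H(X_j,X_{j+1},\Pi_1,\dots,\Pi_{j+1}\mid Z)$. By the Markov property it equals $\Phi_j+H(X_{j+1},\Pi_{j+1}\mid X_j)$. It is also at most $\Phi_{j+1}+H(X_j\mid X_{j+1},\Pi_{j+1})$. Comparing the two and using the chain rule,
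\[
\Phi_{j+1}-\Phi_j\ge H(X_{j+1},\Pi_{j+1})-H(X_j).
\]
Summed over the two chains, the right side equals
\[
2H(\Pi)+\Sigma-H(X)-H(Y)\ge2H(\Pi)+\Sigma-\log(|A||B|).
\]
By (\ref{Upper}), the two values of $\Phi_r$ sum to at most $\log(|A||B|)+o(1)$. The two values of $\Phi_0$ sum to $\Sigma$ in part (1), and to $0$ in part (2).

In part (1) we conclude that
\[
(r+1)\log(|A||B|)+o(1)\ge2rH(\Pi)+(r+1)\Sigma.
\]
Dividing by $2r$ gives
\[
\log m\le\frac{1+\rho}2\log(|A||B|)+\E\log\frac{|F_\Pi|}{\nu(F_\Pi)^{1+\rho}}+o(1).
\]
In part (2) the term $(r+1)\Sigma$ becomes $r\Sigma$, so the exponent of $\nu(F_\Pi)$ becomes $1$. Both parts now follow from Lemma \ref{Diagram}. The bounds on $f_1$ use $e(A,A)=2f_1(\K)$ for the whole vertex set $A$.
\end{proof}

\section{Existence of complexes with high girth and many edges}\label{Existence}
Replacing the vertices of a graph of high girth by cliques is a familiar device; see, for example, the construction of Bollob\'as and Gy\H{o}ri \cite{BG}. Cliques of size $d/2$, joined completely, give the constant $2^{1/r-1}$ in place of $c_r$. Larger cliques, joined only in part, do better.

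\begin{theorem}\label{Lower}
Let $r\in\{2,3,5\}$ and $d\ge2$. For infinitely many $n$ there is a $(d-1)$-dimensional complex $\K$ on $n$ vertices with $\g_1(\K)>2r+1$, and a partition of its vertices into sets $A,B$ of equal size, such that
\[
f_1(\K)\ge e(A,B)\ge\big(c_r-O(1/d)-o(1)\big)\,d^{1-1/r}(n/2)^{1+1/r}.
\]
\end{theorem}
\begin{proof}
Let $J$ be a graph of girth greater than $g\ge4$ with at least one edge, and put $t=\lceil t_rd\rceil$. Note that $d/2\le t\le d$. Define a graph $G$ on $V(J)\times\{1,\dots,t\}$ by joining distinct vertices $(v,i)$ and $(w,j)$ if
\[
v=w,\qquad\text{or}\qquad vw\in E(J)\text{ and }i+j\le d.
\]
Since $J$ has no triangle, a clique of $G$ lies over a vertex or an edge of $J$. Hence the clique number of $G$ is $d$.

If $i<j$, then the closed neighborhood of $(v,j)$ is contained in that of $(v,i)$, so no hole contains both vertices. Every hole therefore projects to a cycle of the same length in $J$, and $G$ is a $(d,g)$-graph. The number of edges of $G$ over each edge of $J$ is
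\[
t^2-\binom{2t-d+1}2=\big(c_r-O(1/d)\big)\,d^{1-\rho}\,t^{1+\rho}.
\]

Take $J$ to be the incidence graph of a projective plane, a generalized quadrangle or a generalized hexagon of large order, with equally many points and lines (see \cite{Benson}). It has girth $2r+2$, two sides of some size $N$, and $(1-o(1))N^{1+\rho}$ edges. Let $A$ and $B$ be the vertex sets over the two sides, so that $|A|=|B|=tN=n/2$, and let $\K$ be the clique complex of $G$.
\end{proof}

For $r=3$ and $r=5$, Theorems \ref{Main} and \ref{Lower} determine the largest possible number of edges across a cut, up to a factor $1+O(1/d)+o(1)$. The construction applies to any $J$. In particular, suppose that graphs of large girth attain the Moore bound up to a factor that tends to $1$ with $r$. Then $2-\sqrt2$ is the best constant, independent of $r$ and $d$, in Theorem \ref{Main}(2).

We expect the examples of Theorem \ref{Lower} to be extremal for the total number of edges as well.

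\begin{conjecture}
For fixed $d$ and $r\ge3$, if $\K$ has dimension $d-1$, $n\to\infty$ vertices, and $\g_1(\K)>2r+1$, then
\[
f_1(\K)\le(c_r+o(1))\,d^{1-1/r}(n/2)^{1+1/r}.
\]
\end{conjecture}

Theorem \ref{Main} proves this bound for the edges across any cut. For all edges it loses a factor of $2^{1/r}$. For graphs that factor is recovered by starting walks from both ends of an edge. Our walks start from one clique of a bundle, and the two cliques of a bundle need not be completely joined.

\begin{problem}
Does Theorem \ref{Main}(1) hold for $r=2$? What is the optimal constant when only $\g_1(\K)>4$ is assumed?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory, and N.~Linial, The Moore bound for irregular graphs, Graphs Combin. {\bf 18} (2002), 53--57.

\bibitem{BabuRad} S.~A.~Babu and J.~Radhakrishnan, An entropy based proof of the Moore bound for irregular graphs, arXiv:1011.1058.

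\bibitem{Benson} C.~T.~Benson, Minimal regular graphs of girths eight and twelve, Canad. J. Math. {\bf 18} (1966), 1091--1094.

\bibitem{BR} G.~R.~Blakley and P.~Roy, A H\"older type inequality for symmetric matrices with nonnegative entries, Proc. Amer. Math. Soc. {\bf 16} (1965), 1244--1245.

\bibitem{BG} B.~Bollob\'as and E.~Gy\H{o}ri, Pentagons vs. triangles, Discrete Math. {\bf 308} (2008), 4332--4336.

\bibitem{CGZZ} Q.~Cui, E.~Gy\H{o}ri, C.~Zhang, and X.~Zhu, The maximum number of triangles in a graph without pentagons, arXiv:2611.33685.

\bibitem{DGLLS} L.~Ding, J.~Gao, H.~Liu, B.~Luan, and S.~Sun, Induced even cycles in locally sparse graphs, arXiv:2411.12659.

\bibitem{EGM} B.~Ergemlidze, E.~Gy\H{o}ri, and A.~Methuku, Tur\'an number of an induced complete bipartite graph plus an odd cycle, arXiv:1707.06482.

\bibitem{FH} G.~Fl{\o}ystad and A.~F.~Holmsen, Clique number and triangle densities in $C_4$-free graphs, arXiv:2608.19686.

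\bibitem{Goff} M.~Goff, Higher dimensional Moore bounds, arXiv:0906.0763.

\bibitem{Hoory} S.~Hoory, The size of bipartite graphs with a given girth, J. Combin. Theory Ser. B {\bf 86} (2002), 215--220.

\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families, arXiv:2401.10853.

\bibitem{LTTZ} P.-S.~Loh, M.~Tait, C.~Timmons, and R.~M.~Zhou, Induced Tur\'an numbers, arXiv:1610.06521.

\bibitem{Stanley} R.~P.~Stanley, Two poset polytopes, Discrete Comput. Geom. {\bf 1} (1986), 9--23.

\end{thebibliography}
\end{document}
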